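\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[margin=30mm]{geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\title{\bf An Elementary Proof of the\\ Clustered Hadwiger Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Esperet, Morin and Wood proved that $s+1$ colours suffice to
colour a graph with monochromatic components of bounded size, provided that no
minor of the graph is the complete join of $K_s$ and a $t$-vertex tree. Their
theorem settles the Clustered Hadwiger Conjecture, and also determines the
clustered chromatic number of $K_{s,t}$-minor-free graphs. Its proof rests on
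the Graph Minor Structure Theorem and on graph product structure theory. We
give a short proof of the same theorem from first principles, using
breadth-first search and greedy colouring.
\end{abstract}

\section{Introduction}

\subsection{Hadwiger's Conjecture}

In 1943, Hadwiger~\cite{Hadwiger} proposed that $h-1$ colours are enough to
properly colour any graph without a $K_h$ minor. This holds for
$h\le 6$~\cite{RST}. For large $h$, a recent preprint~\cite{OpenAI} presents
counterexamples, while Norin and Steiner~\cite{NS} have shown that $O(h)$
colours are enough. This paper concerns a relaxation for which $h-1$ is exactly
the right number.

\subsection{The Clustered Hadwiger Conjecture}

Given a vertex-colouring of a graph, not necessarily proper, the components of
the subgraphs induced by the colour classes are called \emph{monochromatic
components}. If none of them has more than $c$ vertices, then the colouring has
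\emph{clustering} $c$. Kawarabayashi and Mohar~\cite{KM} coloured
$K_h$-minor-free graphs with $\lceil 31h/2\rceil$ colours and bounded
clustering. Edwards, Kang, Kim, Oum and Seymour~\cite{EKKOS} did so with $4h-4$
colours, and asked whether their lower bound of $h-1$ is the truth. Later upper
bounds include $3h-3$ by Liu and Oum~\cite{LO}, $2h-2$ by van den Heuvel and
Wood~\cite{HW} and by Dvo\v{r}\'ak and Norin~\cite{DN}, and $h$ by Liu and
Wood~\cite{LW3}. The question was answered by Dujmovi\'c, Esperet, Morin and
Wood~\cite{DEMW}.

\begin{thm}[\cite{DEMW}]\label{Kh}
For each integer $h\ge 2$ there is an integer $c$ such that all
$K_h$-minor-free graphs have an $(h-1)$-colouring with clustering $c$.
\end{thm}

\subsection{Complete Bipartite Minors}

For $K_{s,t}$-minor-free graphs with $t\ge\max\{s,3\}$, bounded clustering
requires at least $s+1$ colours~\cite{HW}. Liu and Wood~\cite{LW2} came within
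one of this bound, and the gap was closed in~\cite{DEMW}.

\begin{thm}[\cite{DEMW}]\label{Kst}
For all integers $t\ge s\ge 1$ there is an integer $c$ such that all
$K_{s,t}$-minor-free graphs have an $(s+1)$-colouring with clustering $c$.
\end{thm}

\subsection{The Main Theorem}

For a tree $T$, write $K_s\oplus T$ for the graph formed from disjoint copies
of $K_s$ and $T$ by joining each vertex of one to each vertex of the other. Let
$\JJ_{s,t}$ consist of these graphs, as $T$ ranges over the trees on $t$
vertices. A graph with no minor in $\JJ_{s,t}$ is
\emph{$\JJ_{s,t}$-minor-free}. The following is the main theorem
of~\cite{DEMW}.

\begin{thm}[\cite{DEMW}]\label{Jst}
For all integers $s,t\ge 1$ there is an integer $c$ such that all
$\JJ_{s,t}$-minor-free graphs have an $(s+1)$-colouring with clustering $c$.
\end{thm}

Theorem~\ref{Kh} is trivial for $h=2$, and otherwise is the case
$(s,t)=(h-2,2)$. Theorem~\ref{Kst} follows because each member of $\JJ_{s,t}$
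contains $K_{s,t}$.

The proof in~\cite{DEMW} is, to our knowledge, the only one to have appeared.
It combines a refinement of the Graph Minor Structure Theorem~\cite{RS} with
product structure theory, separators, a study of $K_{2,t}$-subgraphs in
surfaces, and two precolouring extension lemmas for graphs of bounded
treewidth. Our contribution is a proof of Theorem~\ref{Jst} that uses none of
these tools, and quotes no external result. All values of $s$ are handled by
one argument, and the bound on the clustering is explicit. We do not address
the separate theorem of~\cite{DEMW} on apex-minor-free graphs, nor the
list-colouring version of Theorem~\ref{Kh} announced in~\cite{DN}.

\subsection{Proof Outline}

We order the vertices, and give each vertex $v$ a set $P(v)$ of earlier
neighbours, called its \emph{guards}, and a list $L(v)\subseteq\{0,\dots,s\}$
with $|L(v)|>|P(v)|$. In order, each vertex then takes a colour from its list
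that none of its guards has taken. Only unguarded edges can be monochromatic.
We arrange that these edges form a graph of bounded degree in which, for each
colour, the vertices with that colour in their list induce components of
bounded size. So the clustering is bounded whichever choices are made.

Guards keep the degree down, but a vertex with $a$ guards needs $a+1$ colours
in its list, so only $s-a$ colours can be withheld from it. The point of the
proof is that this is enough. Suppose that a region of the graph is guarded
throughout by the same $a$ vertices. These are $a$ of the $s$ branch sets of
$K_s$ in a potential $K_s\oplus T$ minor. Cut the region into slabs by
breadth-first search, and withhold one colour from each slab, cyclically, so
that no colour can cross many slabs. Seen from a slab, the earlier layers form
one more branch set. Thus each withheld colour buys a branch set. After $s-a$
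repetitions there are $s$ branch sets, and the excluded minor forces the
remaining pieces to have bounded diameter. This is done in
Section~\ref{Lists}, where we also show that it suffices for each large ball to
see at most $s$ guards.

The guards are chosen in Section~\ref{Main}. At first, every earlier neighbour
is a guard. A vertex dismisses its latest guard $u$ if a large ball around the
vertex reaches as far back as $u$ in the order, or has more than $s$ neighbours
that far back. Each vertex $u$ is dismissed only a bounded number of times. A
dismissal creates a new unguarded edge, and so changes the balls. We therefore
work in rounds, dealing with the vertices that have fewer guards later and at a
much larger scale.

Several ingredients are borrowed. Building a minor from iterated breadth-first
layerings is the method of Klein, Plotkin and Rao~\cite{KPR};
see~\cite{OR,HIMW} for its use in the study of asymptotic dimension. That a
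layering need only cost one colour, if every point carries several colours, is
the idea of the Hurewicz-type theorem of Brodskiy, Dydak, Levin and
Mitra~\cite{BDLM}, which was applied to graphs by Bonamy et
al.~\cite{BBEGLPS}. Colours are withheld cyclically from layers
in~\cite{EJ,DEMWW}. Greedy colouring that avoids a few earlier neighbours of
large degree is familiar from defective colouring~\cite{EKKOS,OOW,Liu}. The
vertex ordering is that of van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich
and Siebertz~\cite{HOQRS}. What we believe to be new is the way the guards are
chosen, which lets guards and layerings draw on a single supply of $s$ branch
sets.

\subsection{Notation}

Graphs are finite and simple. For the rest of the paper, fix integers
$s,t\ge 1$ and a $\JJ_{s,t}$-minor-free graph $G$, and let
\[
  m:=s+t.
\]
The \emph{colours} are $0,1,\dots,s$. A set $S\subseteq V(G)$ is
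\emph{connected} if it is non-empty and $G[S]$ is connected. Two disjoint sets
are \emph{adjacent} if an edge of $G$ joins them, and $N_G(S)$ is the set of
vertices outside $S$ with a neighbour in $S$. These notions always refer to
$G$. Distances, on the other hand, are measured in various subgraphs $H$ of
$G$, and we write $N^r_H[v]:=\{x\in V(H):\dist_H(v,x)\le r\}$ for the
\emph{ball} of radius $r$ about $v$. Balls are connected sets. If $H$ has
maximum degree at most $\Delta$, then $|N^r_H[v]|\le(\Delta+1)^r$. All radii
are integers.

\section{\boldmath Properties of $\JJ_{s,t}$-Minor-Free Graphs}

The excluded minors enter the proof only through the two lemmas in this
section. Both are known, and we include the proofs to keep the paper
self-contained. The first is a contraction argument that also appears
in~\cite{DEMW}.

\begin{lem}\label{Minor}
Let $A_1,\dots,A_s$ be pairwise disjoint connected sets. Then no component of
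$G-(A_1\cup\dots\cup A_s)$ contains $m$ pairwise disjoint connected sets that
are each adjacent to all of $A_1,\dots,A_s$. In particular, $G$ has no
$K_{s+1,m}$ minor.
\end{lem}

\begin{proof}
Suppose that a component $C$ contains $m$ such sets. Enlarge them one vertex at
a time, keeping them connected, until they partition $V(C)$. Contract each of
them to a vertex, and contract each $A_i$ to a vertex $a_i$. Now $C$ has become
a connected graph on $s+t$ vertices, each adjacent to all of $a_1,\dots,a_s$.
Choose a $t$-vertex tree $T$ in this graph, and contract its other $s$ vertices
into $a_1,\dots,a_s$, one into each. This makes $\{a_1,\dots,a_s\}$ a clique,
so $K_s\oplus T$ is a minor of $G$, a contradiction.

Given a $K_{s+1,m}$ minor, let $A_1,\dots,A_{s+1}$ be the branch sets on the
first side. The $m$ branch sets on the second side are adjacent to $A_{s+1}$,
so they lie in one component of $G-(A_1\cup\dots\cup A_s)$. We have just seen
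that this is impossible.
\end{proof}

Given a linear order $\le$ on $V(G)$, we say that $u$ is \emph{earlier} than
$v$, and $v$ is \emph{later} than $u$, if $u<v$. Let $W_r(u)$ be the set of
vertices $w\le u$ such that $G$ has a $uw$-path of length at most $r$ whose
internal vertices are all later than $u$. Note that $u\in W_r(u)$. These sets
were introduced by Kierstead and Yang~\cite{KY}. The next lemma and its proof
are from~\cite{HOQRS}, where the constant is better.

\begin{lem}[\cite{HOQRS}]\label{Order}
There is a linear order on $V(G)$ such that $|W_r(u)|\le m^2(2r+1)$ for every
vertex $u$ and every $r\ge 1$.
\end{lem}

\begin{proof}
We partition $V(G)$ into connected sets $Q_1,Q_2,\dots$, chosen one at a time,
and maintain the following property: for each component $C$ of the subgraph
induced by the unused vertices, the chosen sets that are adjacent to $C$ are
pairwise adjacent. Since $G$ has no $K_m$ minor, there are then at most $m-2$
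such sets.

To choose $Q_i$, take a component $C_i$ of $G-(Q_1\cup\dots\cup Q_{i-1})$ and a
vertex $x$ of $C_i$. For each $j<i$ such that $Q_j$ is adjacent to $C_i$, take
a shortest path in $C_i$ from $x$ to a vertex with a neighbour in $Q_j$. Let
$Q_i$ consist of $x$ and the vertices of these paths. Then $Q_i$ is adjacent to
every such $Q_j$, so the property is maintained. Moreover, $Q_i$ is covered by
at most $m$ shortest paths of $C_i$.

Order $V(G)$ with $Q_1$ first, then $Q_2$, and so on. Let $u\in Q_i$ and
$w\in W_r(u)\cap Q_j$, so $j\le i$. The path witnessing that $w\in W_r(u)$ lies
in $C_i$, except possibly for $w$. Hence $j=i$ or $Q_j$ is adjacent to $C_i$,
which leaves fewer than $m$ possibilities for $j$. In both cases
$C_i\subseteq C_j$, so $\dist_{C_j}(u,w)\le r$. A shortest path of $C_j$ has at
most $2r+1$ vertices within distance $r$ of $u$ in $C_j$. The bound follows.
\end{proof}

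\section{List-Assignment Lemmas}\label{Lists}

\subsection{Bounded Sets}

Let $H$ be a subgraph of $G$, let $X\subseteq V(H)$, and let $R\ge r\ge 1$. An
\emph{$r$-walk in $H$ through $X$} is a sequence $x_0,\dots,x_n$ of vertices of
$H$ such that consecutive terms are at distance at most $r$ in $H$, and the
\emph{inner terms} $x_1,\dots,x_{n-1}$ are in $X$. The \emph{ends} $x_0$ and
$x_n$ need not be in $X$. The set $X$ is \emph{$(r,R)$-bounded in $H$} if the
ends of every such walk are at distance at most $R$ in $H$. This property is
inherited by subsets. Since $R\ge r$, only walks with an inner term need to be
checked.

The following is a form of the finite union theorem for asymptotic dimension
(see~\cite{BD}).

\begin{obs}\label{Union}
If $X_i$ is $(r_i,r_{i+1})$-bounded in $H$ for each $i\in\{0,\dots,k\}$, then
$X_0\cup\dots\cup X_k$ is $(r_0,r_{k+1})$-bounded in $H$.
\end{obs}

\begin{proof}
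By induction, it suffices to treat $k=1$. From an $r_0$-walk through
$X_0\cup X_1$, keep only the ends and the inner terms in $X_1$. Two consecutive
kept terms are the ends of an $r_0$-walk through $X_0$, so are at distance at
most $r_1$. Thus the kept terms form an $r_1$-walk through $X_1$, and its ends
are at distance at most $r_2$.
\end{proof}

A \emph{list-assignment} $L$ of a set $Z\subseteq V(H)$ gives each $z\in Z$ a
set $L(z)\subseteq\{0,\dots,s\}$. It is a \emph{$k$-list-assignment} if every
list has at least $k$ colours. It is \emph{$(r,R)$-bounded in $H$} if, for each
colour $c$, the set $\{z\in Z:c\in L(z)\}$ is $(r,R)$-bounded in $H$.

\subsection{Layerings}

The next lemma trades colours for branch sets. Define
\[
  \lambda_s:=3m
  \qquad\text{and}\qquad
  \lambda_a:=(2\lambda_{a+1})^{s+1}\quad\text{for } a=s-1,\dots,0.
\]

\begin{lem}\label{Layering}
Let $a\in\{0,\dots,s\}$ and $r\ge 1$. Let $A_1,\dots,A_a$ be pairwise disjoint
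connected sets, and let $H$ be a subgraph of $G-(A_1\cup\dots\cup A_a)$. Let
$Z\subseteq V(H)$ be such that $N^r_H[z]$ is adjacent to each of
$A_1,\dots,A_a$ for every $z\in Z$. Then $Z$ has an $(a+1)$-list-assignment
that is $(r,\lambda_ar)$-bounded in $H$.
\end{lem}

\begin{proof}
We use downward induction on $a$. Each $r$-walk stays in one component of $H$,
so we may assume that $H$ is connected.

First suppose that $a=s$. Give every vertex of $Z$ all the colours. Suppose
that some $r$-walk $x_0,\dots,x_n$ through $Z$ has $\dist_H(x_0,x_n)>3mr$. For
$j\in\{1,\dots,m\}$, let $z_j$ be the last term within distance $3jr$ of $x_0$.
Then
\[
  (3j-1)r<\dist_H(x_0,z_j)\le 3jr.
\]
So $z_1,\dots,z_m$ are inner terms, and are pairwise at distance more than
$2r$. The balls $N^r_H[z_1],\dots,N^r_H[z_m]$ now contradict
Lemma~\ref{Minor}.

Now suppose that $a<s$, and let $\mu:=2\lambda_{a+1}\ge 6$. Fix a vertex $v$ of
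$H$, and call $\dist_H(v,x)$ the \emph{depth} of $x$. For $j\ge 0$, the
\emph{slab} $Z_j$ consists of the vertices in $Z$ whose depth is at least $jr$
and less than $(j+1)r$.

\medskip\noindent
\emph{Claim.} For all $j\ge 0$ and $q\ge r$, the slab $Z_j$ has an
$(a+2)$-list-assignment that is $(q,\mu q)$-bounded in $H$.

\medskip\noindent
\emph{Proof.} If $jr\le q$, then every vertex of $Z_j$ has depth less than
$2q$. The ends of a $q$-walk through $Z_j$ with an inner term then have depth
less than $3q$, and so are at distance less than $6q$. In this case, give every
vertex of $Z_j$ all $s+1\ge a+2$ colours.

Otherwise, let $A_{a+1}$ be the set of vertices of $H$ with depth less than
$jr-q$. This set contains $v$ and is connected. Let $H':=H-A_{a+1}$. Since
depths change by at most one along an edge of $H$,
\begin{equation}\label{Margin}
  \text{each path in $H$ of length at most $q$ with an end in $Z_j$ lies in $H'$.}
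\end{equation}
Let $z\in Z_j$. By \eqref{Margin}, the ball $N^{2q}_{H'}[z]$ contains
$N^r_H[z]$, and so is adjacent to each of $A_1,\dots,A_a$. It is also adjacent
to $A_{a+1}$: a shortest path in $H$ from $z$ to $v$ reaches depth $jr-q$ after
fewer than $r+q\le 2q$ steps, and its next vertex is in $A_{a+1}$. By
induction, applied with $2q$ in place of $r$, the slab $Z_j$ has an
$(a+2)$-list-assignment that is $(2q,\mu q)$-bounded in $H'$. By
\eqref{Margin}, every $q$-walk in $H$ through $Z_j$ with an inner term is a
$q$-walk in $H'$. So this list-assignment is $(q,\mu q)$-bounded in $H$.
\hfill$\diamondsuit$

\medskip
For each $j\ge 0$, let $i\in\{0,\dots,s\}$ be the residue of $j$ modulo $s+1$.
Apply the claim to $Z_j$ with $q:=\mu^ir$, and then delete the colour $i$ from
every list in $Z_j$. This gives an $(a+1)$-list-assignment $L$ of $Z$.

Fix a colour $c$, and consider an $r$-walk through $\{z\in Z:c\in L(z)\}$.
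Consecutive inner terms lie in equal or consecutive slabs, and no inner term
lies in a slab with residue $c$. So the inner terms lie in at most $s$
consecutive slabs, and these have distinct residues. For $i\in\{0,\dots,s\}$,
let $X_i$ be the set of inner terms that lie in a slab with residue $i$. Then
$X_i$ is contained in a single slab, and so is $(\mu^ir,\mu^{i+1}r)$-bounded in
$H$. By Observation~\ref{Union}, the ends of the walk are at distance at most
$\mu^{s+1}r=\lambda_ar$.
\end{proof}

\subsection{Balls with Few Guards}

We will apply Lemma~\ref{Layering} with guards in the role of $A_1,\dots,A_a$.
Different parts of the graph have different guards, and the next lemma deals
with this. Let $\kappa:=\lambda_0^{s+1}$.

\begin{lem}\label{Local}
Let $H$ be a spanning subgraph of $G$, let $Z\subseteq V(G)$, and let $P(z)$ be
a set of neighbours of $z$ in $G$, for each $z\in Z$. For $q\ge 1$, define
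\[
  P^q(z):=\bigcup\{P(y):y\in Z\cap N^q_H[z]\}.
\]
Let $r\ge 1$ and $R:=\kappa r$. Suppose that, for each $z\in Z$, the set
$P^R(z)$ has at most $s$ vertices and is disjoint from $N^R_H[z]$. Then $Z$ has
a list-assignment $L$ that is $(r,R)$-bounded in $H$ and satisfies
$|L(z)|>|P(z)|$ for each $z\in Z$.
\end{lem}

\begin{proof}
Let $q_b:=\lambda_0^b\,r$, so that $q_0=r$ and $q_{s+1}=R$. Define the
\emph{rank} of $z\in Z$ to be the least $b\ge 0$ such that
$|P^{q_{b+1}}(z)|\le b$. By assumption, $b\le s$. By the minimality of $b$, we
have $|P^{q_b}(z)|\ge b$. Hence
\[
  X(z):=P^{q_b}(z)=P^{q_{b+1}}(z)
\]
is a set of exactly $b$ vertices, and it contains $P(z)$. If $y$ and $z$ both
have rank $b$ and $\dist_H(y,z)\le q_b$, then
$X(y)\subseteq P^{2q_b}(z)\subseteq X(z)$, and so $X(y)=X(z)$.

For each set $X$ of $b\le s$ vertices, let $Z_X:=\{z\in Z:X(z)=X\}$. For
$z\in Z_X$, the ball $N^{q_b}_H[z]$ avoids $X$ by assumption, so it equals
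$N^{q_b}_{H-X}[z]$. Since $X=P^{q_b}(z)$, each vertex of $X$ has a neighbour in
this ball. Apply Lemma~\ref{Layering} to $Z_X$ in $H-X$, where $A_1,\dots,A_b$
are the singleton subsets of $X$. As $\lambda_b\le\lambda_0$, we obtain a
$(b+1)$-list-assignment of $Z_X$ that is $(q_b,q_{b+1})$-bounded in $H-X$. The
sets $Z_X$ partition $Z$, so these lists form a list-assignment $L$ of $Z$,
and $|L(z)|>|X(z)|\ge|P(z)|$ for each $z\in Z$.

Fix a colour $c$, and let $Y_b$ be the set of vertices of rank $b$ whose list
contains $c$. Consider a $q_b$-walk in $H$ through $Y_b$ with an inner term. By
the first paragraph, all its inner terms lie in one set $Z_X$. The balls of
radius $q_b$ about these terms avoid $X$, so the walk is a $q_b$-walk in $H-X$.
Its ends are therefore at distance at most $q_{b+1}$. Thus $Y_b$ is
$(q_b,q_{b+1})$-bounded in $H$. By Observation~\ref{Union},
$Y_0\cup\dots\cup Y_s$ is $(r,R)$-bounded in $H$, as required.
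\end{proof}

\section{Proof of the Main Result}\label{Main}

From now on, $V(G)$ is ordered as in Lemma~\ref{Order}.

\subsection{Safe Edges}

Let $H$ be a spanning subgraph of $G$, and let $R\ge 1$. An edge $uv$ of $G$
with $u<v$ is \emph{$R$-safe for $H$} if the ball $S:=N^R_H[v]$ satisfies:
\begin{itemize}
  \item[(s1)] every vertex of $S$ is later than $u$, and
  \item[(s2)] at most $s$ vertices $w\in N_G(S)$ satisfy $w\le u$.
\end{itemize}

\begin{lem}\label{Safe}
There is a function $g$, depending only on $s$ and $t$, such that if $H$ has
maximum degree at most $\Delta$, then each vertex $u$ is the earlier end of at
most $g(\Delta,R)$ edges of $G$ that are not $R$-safe for $H$.
\end{lem}

\begin{proof}
Let $W:=W_{R+2}(u)$. By Lemma~\ref{Order}, $|W|\le\omega:=m^2(2R+5)$. Each ball
of radius $2R$ in $H$ has at most $\beta:=(\Delta+1)^{2R}$ vertices. We count
the later neighbours $v$ of $u$ for which $uv$ is not $R$-safe. Write
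$S_v:=N^R_H[v]$.

Suppose that (s1) fails. Among the vertices $w\le u$ in $S_v$, choose one that
is nearest to $v$ in $H$. Either $w=u$, or the edge $uv$ followed by a shortest
$vw$-path in $H$ shows that $w\in W$. In both cases $v$ is within distance $R$
of $W$ in $H$. So there are at most $\omega\beta$ such vertices $v$.

Suppose that (s1) holds and (s2) fails. Choose a set $X_v$ of $s+1$ vertices
$w\le u$ in $N_G(S_v)$. Each of them, other than $u$, is joined to $u$ by a
path of length at most $R+2$ whose internal vertices are in $S_v$. So
$X_v\subseteq W$, and there are at most $\omega^{s+1}$ possibilities for $X_v$.
Fix one of them, $X$. Among the vertices $v$ with $X_v=X$, take a maximal set
$U$ whose balls $S_v$ are pairwise disjoint. These balls and the vertices of
$X$ are the branch sets of a $K_{s+1,|U|}$ minor, so $|U|<m$ by
Lemma~\ref{Minor}. By maximality, each $v$ with $X_v=X$ is within distance $2R$
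of $U$ in $H$. So at most $m\beta$ vertices $v$ have $X_v=X$.

Thus we may take $g(\Delta,R):=(\omega+m\omega^{s+1})\beta$.
\end{proof}

\subsection{\boldmath Theorem~\ref{Jst}: Guards, Lists and Colours}

\begin{proof}[Proof of Theorem~\ref{Jst}]
Let $d:=3m^2$. By Lemma~\ref{Order} with $r=1$, every vertex has at most $d$
earlier neighbours. Let $R_{d+1}:=0$, and for $a=d,d-1,\dots,0$ let
\[
  r_a:=R_{a+1}+2\qquad\text{and}\qquad R_a:=\kappa r_a.
\]
These numbers depend only on $s$ and $t$.

\medskip\noindent\textbf{The guards.}
Each vertex $v$ has a set $P(v)$ of \emph{guards}, which initially consists of
all its earlier neighbours. An edge $uv$ with $u<v$ is \emph{unguarded} if
$u\notin P(v)$. We carry out rounds numbered $a=d,d-1,\dots,1$, in this order.
Let $H_a$ be the spanning subgraph of $G$ formed by the edges that are
unguarded at the start of round $a$. Round $a$ is as follows.
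\begin{quote}
For each vertex $v$ with exactly $a$ guards, let $u$ be its latest guard. If
$uv$ is not $2R_a$-safe for $H_a$, then delete $u$ from $P(v)$.
\end{quote}
Let $H_0$ be the spanning subgraph formed by the edges that are unguarded after
the last round. Then $H_d\subseteq H_{d-1}\subseteq\dots\subseteq H_0$, and
$H_d$ has no edges. Each vertex is the later end of at most one edge that
becomes unguarded in a given round, and Lemma~\ref{Safe} bounds the number of
such edges of which it is the earlier end. So $H_a$ has maximum degree at most
$\Delta_a$, where
\[
  \Delta_d:=0\qquad\text{and}\qquad
  \Delta_{a-1}:=\Delta_a+1+g(\Delta_a,2R_a).
\]

From here on, $P(v)$ denotes the final set of guards of $v$. For
$a\in\{0,\dots,d\}$, let $Z_a:=\{v\in V(G):|P(v)|=a\}$. A vertex that loses a
guard in round $b$ is left with $b-1$ guards. So a vertex in $Z_a$ loses guards
only in rounds $b>a$. This has two consequences for each $v\in Z_a$:
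\begin{itemize}
  \item[(a)] every unguarded edge whose later end is $v$ belongs to $H_a$;
  \item[(b)] if $a\ge 1$ and $u$ is the latest guard of $v$, then $uv$ is
  $2R_a$-safe for $H_a$.
\end{itemize}

\noindent\textbf{The lists.}
For each $a\in\{0,\dots,d\}$, we apply Lemma~\ref{Local} with $H:=H_a$,
$Z:=Z_a$ and $r:=r_a$, so that $R=R_a$. To check the hypothesis, let
$z\in Z_a$. If $a=0$, then $P^R(z)$ is empty. Otherwise, let $u$ be the latest
vertex of $P^R(z)$, and choose $y\in Z_a\cap N^R_H[z]$ with $u\in P(y)$. Since
$P(y)\subseteq P^R(z)$, the vertex $u$ is the latest guard of $y$. By (b), the
ball $S:=N^{2R}_H[y]$ satisfies (s1) and (s2). Note that $S$ contains
$N^R_H[z]$. No vertex of $P^R(z)$ is later than $u$, so $P^R(z)$ is disjoint
from $S$ by (s1). Hence $P^R(z)\subseteq N_G(S)$, and $|P^R(z)|\le s$ by (s2).

So Lemma~\ref{Local} applies. It gives every vertex $v$ of $G$ a list
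$L(v)\subseteq\{0,\dots,s\}$ with $|L(v)|>|P(v)|$, such that for each $a$ the
restriction of $L$ to $Z_a$ is $(r_a,R_a)$-bounded in $H_a$.

\medskip\noindent\textbf{The colouring.}
Going from the earliest vertex to the latest, give each vertex $v$ a colour in
$L(v)$ that was not given to any vertex of $P(v)$. This uses at most $s+1$
colours, and every monochromatic edge is unguarded. We prove the following for
$a=d,d-1,\dots,0$ in turn.

\medskip\noindent
\emph{Claim.} The ends of each monochromatic path in
$G[Z_a\cup\dots\cup Z_d]$ are at distance at most $R_a$ in $H_a$.

\medskip\noindent
\emph{Proof.} Let $M$ be such a path, with colour $c$. Each edge of $M$ is
unguarded and has its later end in $Z_b$ for some $b\ge a$. By (a), it belongs
to $H_b\subseteq H_a$. Write down the ends of $M$ and its internal vertices in
$Z_a$, in the order in which they occur on $M$. Consider two consecutive terms
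of this sequence. Either they are adjacent in $M$, or $a<d$ and the vertices of
$M$ strictly between them form a monochromatic path in
$G[Z_{a+1}\cup\dots\cup Z_d]$. In the second case, by induction, the ends of
that path are at distance at most $R_{a+1}$ in $H_{a+1}\subseteq H_a$. In both
cases the two terms are at distance at most $R_{a+1}+2=r_a$ in $H_a$. So the
sequence is an $r_a$-walk in $H_a$ through $\{z\in Z_a:c\in L(z)\}$, and this
set is $(r_a,R_a)$-bounded in $H_a$.
\hfill$\diamondsuit$

\medskip
By the claim with $a=0$, each monochromatic component of $G$ is contained in a
ball of radius $R_0$ in $H_0$. It therefore has at most $(\Delta_0+1)^{R_0}$
vertices, a number that depends only on $s$ and $t$.
\end{proof}

\section{Bounds and Algorithms}

We have not tried to optimise the clustering. The recurrences above give
$\lambda_0\le(3m)^{(2s+2)^s}$, $R_0\le(3\kappa)^{d+1}$ and
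$\Delta_{a-1}+2\le(\Delta_a+2)^{O(mR_0)}$. So the clustering in
Theorem~\ref{Jst} is at most $\exp\exp\exp(O(m\log m))$, where $m=s+t$.

For fixed $s$ and $t$, the proof is a polynomial-time algorithm, and it never
needs to find a minor. The order in Lemma~\ref{Order}, the safety of an edge,
and the ranks in Lemma~\ref{Local} are all computed by breadth-first search.
The recursion in Lemma~\ref{Layering} has at most $s+1$ levels. The sets $Z$
handled at any one level are pairwise disjoint, so at most $|V(G)|$ of them are
non-empty.

\end{document}
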